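\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{problem}[theor]{Problem}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cR}{\mathcal R}
\newcommand{\bE}{\mathbb E}\newcommand{\bT}{\mathbb T}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title{Rearrangements of dyadic Rectangles:\\
scalar Isomorphisms without UMD Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a permutation of the dyadic rectangles that preserves both side
lengths and induces an isomorphism on $L^p$, $1<p<\infty$, and on product
$H^1$ and BMO, while its extension to $L^p_E$ is unbounded for a UMD lattice
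$E$. The conjectures of Kamont and M\"uller on vector valued rearrangements
and on supporting trees therefore fail for the two parameter Haar system.

For dyadic intervals we show that a rearrangement with Semenov constant $K$
can have norm at least $\exp(c\sqrt K)$ on $L^p_E$, with the same space $E$.
\end{abstract}

\tableofcontents

\section{Introduction}
We compare the scalar and the vector valued behaviour of operators that
permute the Haar system. Let $\cD$ be the collection of dyadic intervals in
$[0,1)$ and $\cR$ the collection of dyadic rectangles in $[0,1)^2$. A measure
preserving bijection $\tau$ of $\cD$, or of $\cR$, defines an operator by
\[ T(h_R)=h_{\tau(R)} . \]
Write $\cC^*$ for the union of a collection $\cC$. We say that $\tau$
satisfies Semenov's condition with constant $K$ if
\begin{equation}\label{sem}
|\tau(\cC)^*|\le K|\cC^*|\quad\text{for every collection }\cC .
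\end{equation}
For intervals, Semenov's theorem \cite{ns} says that $T$ is an isomorphism on
$L^p$, $1<p\ne2<\infty$, exactly when $\tau$ and $\tau^{-1}$ satisfy
\eqref{sem}. Kamont and M\"uller \cite{km} conjectured that this scalar
condition also settles the vector valued problem. Their conjecture has an
analytic form and a stronger combinatorial form. Suppose that $\tau$ and
$\tau^{-1}$ satisfy \eqref{sem}.
\begin{itemize}
\item[(A)] $T\otimes\Id_E$ is an isomorphism on $L^p_E$ for $1<p<\infty$ and
every UMD space $E$.
\item[(B)] The index set splits into $N(K)$ families, on each of which $\tau$
has a supporting tree (see Section~\ref{trees}).
\end{itemize}
They obtained positive results for a class of shifts.

Both statements make sense for rectangles. In (A) one must then take $E$ among
the UMD spaces with Pisier's property $(\alpha)$, so that the Haar system is
unconditional in $L^p_E$. Every UMD lattice is such a space. Our main result
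shows that (A) and (B) are false for rectangles.

\begin{theor}\label{main}
There exist a UMD Banach lattice $E$ and an involution $\tau:\cR\to\cR$ of the
form $\tau(I\times J)=I'\times J$, $|I'|=|I|$, with the following properties.
\begin{itemize}
\item[(a)] $\tau=\tau^{-1}$ satisfies \eqref{sem} with $K=577$.
\item[(b)] $T$ is an isomorphism on $L^p$, $1<p<\infty$, on dyadic product
$H^p$, $0<p\le1$, and on dyadic product BMO. Moreover $T\otimes\Id_F$ is an
isomorphism on $L^p_F$ whenever $F=L^{q_1}(L^{q_2}(\cdots L^{q_k}))$ and
$1<p,q_1,\dots,q_k<\infty$.
\item[(c)] For every $1\le p<\infty$, $T\otimes\Id_E$ is unbounded on $L^p_E$.
\end{itemize}
\end{theor}

The lattice is explicit. With $\ell^q_2$ denoting the two dimensional
$\ell^q$ space, put
\begin{equation}\label{space}
E=\Big(\sum_{n\ge1}E_n\Big)_{\ell^2},\qquad
E_n=\ell_2^{p_n}(\ell^2_2(\cdots\ell_2^{p_n}(\ell^2_2)\cdots)),\qquad
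\frac1{p_n}=\frac12+\frac1{32\sqrt n},
\end{equation}
where the pair $\ell_2^{p_n}(\ell^2_2)$ occurs $n$ times in $E_n$.

We do not decide (A) and (B) for intervals. We do show that neither can hold
with constants that are polynomial in $K$.

\begin{theor}\label{one}
Let $E$ be as in \eqref{space}. For each integer $K\ge2$ there is a length
preserving involution $\tau:\cD\to\cD$ that satisfies \eqref{sem} with
constant $K$ and
\[ \|T\otimes\Id_E\|_{L^p_E\to L^p_E}\ge 2^{\sqrt{K-1}/32},
\qquad 1\le p<\infty . \]
\end{theor}

The proofs nest one simple move, the exchange of the two halves of an
interval, to depth $n$. If the exponent $1/p_n$ is $1/2+\delta$, then each
level of nesting gains a factor $2^\delta$ in the lattice, so the total gain is
$2^{n\delta}$. The UMD constant stays bounded as long as $n\delta^2$ is small.
We therefore take $\delta$ of order $n^{-1/2}$. For intervals the nesting
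produces a Semenov constant of order $n$. For rectangles we use the second
variable to switch on each move with probability $1/2$. This makes the Semenov
constant bounded, and the exponent of the gain is only halved.

The two theorems bear on several earlier lines of work.
\begin{enumerate}
\item Pisier \cite[Section 4.7]{pisier} asked which operators on $L^p$ extend
to all UMD spaces. By Theorem~\ref{main}, even for permutations of a product
Haar system the answer cannot be read off from Hardy spaces, BMO and the mixed
norm Lebesgue spaces.
\item Geiss and M\"uller \cite[Example 3.2]{gm} found a bounded rearrangement
without UMD extension. There the inverse is unbounded, and the failure is
detected by some $\ell^q$. The operator in Theorem~\ref{main} is its own
inverse. The move that we iterate is that of \cite[Example 3.1]{gm}.
\item Figiel's shifts $I\mapsto I+m|I|$ have Semenov constant of order
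$1+\log m$, and their UMD valued norms are $O(1+\log m)$ \cite{figiel}.
Theorem~\ref{one} shows that this linear relation does not persist for general
rearrangements.
\item Iterated $L^p(L^q)$ spaces go back to Bourgain's superreflexive lattices
without the UMD property \cite{bourgain1}. For fixed $p\ne q$, Qiu \cite{qiu}
proved that their UMD constants grow exponentially with the number of
iterations. We need an upper bound when $p-q$ is small. Our proof of it
combines the angle between past and future of Helson and Szeg\H o \cite{hs}
with Uchiyama's lemma \cite{nik}. The idea of treating the Riesz projection
through the weights that norm a lattice is taken from Kalton \cite{kalton}.
\end{enumerate}

Section~\ref{prel} collects the tools. In Section~\ref{lattice} we prove that
$E$ is a UMD space. Section~\ref{comb} defines the rearrangement and verifies
Semenov's condition. Section~\ref{ext} completes the proofs of both theorems
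and draws the consequences for supporting trees.

\section{Preliminaries}\label{prel}
\paragraph{Dyadic rectangles and the Haar system.}
The Haar function $h_I$ equals $1$ on the left half of $I$, $-1$ on the right
half and $0$ elsewhere. We put $h_{I\times J}(s,t)=h_I(s)h_J(t)$. The shape of
a rectangle is the pair of its side lengths. The conditional expectation onto
the rectangles of a given shape is the product of one dyadic conditional
expectation in $s$ and one in $t$. Two applications of Doob's inequality give
\begin{equation}\label{doob}
\|Mg\|_2\le4\|g\|_2,\qquad
Mg=\sup_{R\in\cR}\frac{1_R}{|R|}\int_R|g| .
\end{equation}
On the square we let $T$ fix the functions of a single variable, and on the
interval we let it fix the constants. The natural projection onto the closed
span of the $h_R$ is bounded on $L^p_F$ for every Banach space $F$. It
therefore suffices to consider finite sums $f=\sum x_Rh_R$.

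\paragraph{Square functions.}
For such a sum and independent random signs $r_R$ put
\[ Sf=\Big(\bE_r\Big\|\sum r_Rx_R1_R\Big\|_F^2\Big)^{1/2}. \]
If $F$ is a UMD space with property $(\alpha)$, then
\begin{equation}\label{sq}
\|f\|_{L^p_F}\sim\|Sf\|_p,\qquad 1<p<\infty .
\end{equation}
This follows from the UMD property in each variable, property $(\alpha)$ and
Kahane's inequality. The class of UMD spaces with $(\alpha)$ contains the UMD
lattices. It is closed under duality and under $F\mapsto L^q(F)$,
$1<q<\infty$. See \cite[Chapters 4 and 7]{hnvw}. For scalar coefficients,
\[ \|f\|_{H^p}=\|Sf\|_p,\qquad
\|f\|_{\rm BMO}^2=\sup_{\cC}\frac1{|\cC^*|}\sum_{R\in\cC}|x_R|^2|R| . \]

\paragraph{The inequality of Bourgain and Stein.} \cite{bourgain2}.
Let $F$ be a UMD space, $1<p<\infty$, and let $(\cG_k)$ be a filtration. For
finitely many $f_i\in L^p_F$ and arbitrary indices $k(i)$,
\begin{equation}\label{stein}
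\bE_r\Big\|\sum r_i\,\bE(f_i|\cG_{k(i)})\Big\|^p_{L^p_F}
\le C_{p,F}\,\bE_r\Big\|\sum r_if_i\Big\|^p_{L^p_F}.
\end{equation}
Applied twice, \eqref{stein} also holds for conditional expectations onto
rectangles of varying shapes. We combine it with Kahane's contraction
principle: multiplying the terms of a Rademacher sum by numbers in $[0,1]$
does not increase its moments.

\paragraph{The Riesz projection.} \cite{bourgain1}.
Let $\bT$ be the unit circle with normalized arc length. If the projection
$\sum_kx_kz^k\mapsto\sum_{k\ge0}x_kz^k$ is bounded on $L^2_F(\bT)$, then $F$
is a UMD space.

\paragraph{Green's formula.}
On the unit disc let $d\gamma=(2\pi)^{-1}\log(1/|z|)\,dA$. For $G$ smooth on
the closed disc,
\begin{equation}\label{green}
\int\Delta G\,d\gamma=\int_\bT G-G(0).
\end{equation}
We use two consequences. If $\Phi\not\equiv0$ is analytic near the closed
disc, then
$\Delta(|\Phi|^2+\epsilon)^{1/2}\ge|\Phi'|^2(|\Phi|^2+\epsilon)^{-1/2}$, and so
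\begin{equation}\label{hardy}
\int\frac{|\Phi'|^2}{|\Phi|}\,d\gamma\le\int_\bT|\Phi| .
\end{equation}
Next let $a>0$ and $\psi$ be smooth on the closed disc, with $\log a$
harmonic, $\psi$ subharmonic and $-b\le\psi\le0$. Then
$\Delta(ae^\psi)\ge e^{-b}a\Delta\psi$, which gives Uchiyama's lemma:
\begin{equation}\label{uchi}
\int a\,\Delta\psi\,d\gamma\le e^b\int_\bT a .
\end{equation}

\section{Iterated Lebesgue Spaces}\label{lattice}
\begin{theor}\label{umd}
Let $\Omega_1,\dots,\Omega_k$ be finite sets and $1<q_1,\dots,q_k<\infty$. Put
$\theta_j=1-2/q_j$ and assume that $\sum_j\theta_j^2\le1/256$. For the complex
space
\[ X=\ell^{q_1}(\Omega_1;\ell^{q_2}(\Omega_2;\cdots\ell^{q_k}(\Omega_k))) \]
the Riesz projection on $L^2_X(\bT)$ has norm at most $2\sqrt2$.
\end{theor}

For $E_n$, exactly $n$ of the numbers $\theta_j$ equal $-1/(16\sqrt n)$ and the
others vanish. By Theorem~\ref{umd} and Fubini's theorem, the Riesz projection
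is bounded on $L^2_E(\bT)$. Thus the lattice $E$ of \eqref{space} is a UMD
space, over the complex and hence also over the real scalars.

\begin{proof}[Proof of Theorem~\ref{umd}]
Let $f,g$ be $X$ valued analytic polynomials with $g(0)=0$, and put
$y=f+\bar g$. We show that $\|f\|_{L^2_X}\le2\sqrt2\,\|y\|_{L^2_X}$. After
adding small constants to $f$, we may assume that no coordinate of $f$
vanishes on $\bT$. Coordinates are indexed by
$\omega=(\omega_1,\dots,\omega_k)$, and we write
$\omega|j=(\omega_1,\dots,\omega_j)$.

\paragraph{The norming weight.}
On $\bT$ put $x_k=(|f|^2+|g|^2)^{1/2}$. Define the partial norms $x_j$, which
depend on $\omega|j$, by $x_{j-1}^{q_j}=\sum_{\omega_j}x_j^{q_j}$. Thus
$x_0=\|x_k\|_X$. Let
\[ \pi_j=(x_j/x_{j-1})^{q_j},\qquad m_j=x_0^2\,\pi_1\cdots\pi_j,\qquad
W=\prod_j\pi_j^{\theta_j},\qquad A=\int_\bT x_0^2 . \]
On $\bT$ we have $\sum_{\omega_j}\pi_j=1$, and therefore
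\begin{equation}\label{mass}
\sum_{\omega|j}\int_\bT m_j=A,\qquad 0\le j\le k .
\end{equation}
Since $x_k=x_0\prod\pi_j^{1/q_j}$, we get
\begin{equation}\label{norming}
x_k^2W=m_k,\qquad
\|x_kW\|_{X^*}=\Big\|x_0\prod_j\pi_j^{1-1/q_j}\Big\|_{X^*}=x_0 .
\end{equation}

\paragraph{Extension to the disc.}
The functions $\pi_j,m_j,W$ are positive and real analytic on $\bT$. Extend
each of them so that its logarithm is harmonic in the disc. The extensions are
smooth on the closed disc, and still $m_j=m_{j-1}\pi_j$. The function
$u=\log W=\sum\theta_j\log\pi_j$ is harmonic. By Jensen's inequality,
\[ \kappa_j=1-\sum_{\omega_j}\pi_j\ge0 . \]
Here $\kappa_j$ depends on $\omega|j-1$. At an interior zero of $\kappa_j$ its
gradient vanishes, and there we read $|\nabla\kappa_j|^2/\kappa_j$ as $0$. We
claim that
\begin{equation}\label{carl}
B:=\sum_\omega\int m_k|\nabla u|^2\,d\gamma\le4eA\sum_j\theta_j^2\le A/23 .
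\end{equation}

\paragraph{Verification of \eqref{carl}.}
Fix $z$ in the open disc and choose the coordinates of $\omega$ one after
another at random. At step $j$ we choose $\omega_j$ with probability
$\pi_j(z)$, or we stop with probability $\kappa_j(z)$. Put
$Y_j=\nabla\pi_j(z)/\pi_j(z)$ in the first case,
$Y_j=\nabla\kappa_j(z)/\kappa_j(z)$ in the second, and $Y_j=0$ if we stopped
earlier. Since $\sum_{\omega_j}\nabla\pi_j+\nabla\kappa_j=0$, the $Y_j$ are
martingale differences. A full sequence $\omega$ is reached with probability
$m_k/m_0$, and in that case $\sum\theta_jY_j=\nabla u$. Orthogonality gives,
at the point $z$,
\begin{equation}\label{orth}
\sum_\omega m_k|\nabla u|^2\le m_0\,\bE\Big|\sum_j\theta_jY_j\Big|^2
=\sum_j\theta_j^2\sum_{\omega|j-1}m_{j-1}
\Big(J_j+\frac{|\nabla\kappa_j|^2}{\kappa_j}\Big),
\end{equation}
where $J_j=\sum_{\omega_j}|\nabla\pi_j|^2/\pi_j$. As $\log\pi_j$ is harmonic,
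$J_j=-\Delta\kappa_j$. For $\epsilon>0$ the function
$\psi=-(\kappa_j+\epsilon)^{1/2}$ therefore satisfies
\[ \Delta\psi=\frac{J_j}{2(\kappa_j+\epsilon)^{1/2}}
+\frac{|\nabla\kappa_j|^2}{4(\kappa_j+\epsilon)^{3/2}}
\ge\frac1{4\sqrt{1+\epsilon}}
\Big(J_j+\frac{|\nabla\kappa_j|^2}{\kappa_j+\epsilon}\Big). \]
Apply \eqref{uchi} with $a=m_{j-1}$ and $b=\sqrt{1+\epsilon}$, and let
$\epsilon\to0$. This yields
\[ \int m_{j-1}\Big(J_j+\frac{|\nabla\kappa_j|^2}{\kappa_j}\Big)d\gamma
\le4e\int_\bT m_{j-1}. \]
Together with \eqref{orth} and \eqref{mass}, this proves \eqref{carl}.

\paragraph{The angle between past and future.}
Let $\tilde u$ be a harmonic conjugate of $u$. In each coordinate put
$\Phi=fg\,e^{u+i\tilde u}$. Then $\Phi$ is analytic near the closed disc and
$\Phi(0)=0$. On $\bT$ we have $fgW=\Phi e^{-i\tilde u}$, and
$|\Phi|\le m_k/2$ by \eqref{norming}. Since $\log m_k$ is harmonic, the last
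inequality holds throughout the disc. By \eqref{hardy} and \eqref{mass},
\[ \sum_\omega\int\frac{|\Phi'|^2}{m_k}\,d\gamma
\le\frac12\sum_\omega\int_\bT|\Phi|\le\frac A4 . \]
Moreover
$|\Delta(\Phi e^{-i\tilde u})|\le2|\Phi'|\,|\nabla u|+|\Phi|\,|\nabla u|^2$.
Green's formula, the Cauchy--Schwarz inequality and \eqref{carl} now give
\[ \Big|\sum_\omega\int_\bT fgW\Big|\le\sqrt{AB}+\frac B2\le\frac A4 . \]
Since $|y|^2=x_k^2+2\operatorname{Re}(fg)$, it follows that
$\sum_\omega\int_\bT|y|^2W\ge A/2$. On the other hand $|y|\le\sqrt2\,x_k$, so
\eqref{norming} gives
\[ \sum_\omega\int_\bT|y|^2W\le\sqrt2\int_\bT\|y\|_X\,x_0
\le\sqrt{2A}\,\|y\|_{L^2_X}. \]
Hence $\|f\|_{L^2_X}\le\sqrt A\le2\sqrt2\,\|y\|_{L^2_X}$.
\end{proof}

\section{Combinatorics of the Rearrangement}\label{comb}
Throughout this section $n\ge1$ is fixed. Null sets are ignored.

\subsection{Words and digits.}
Consider the binary words of length at most $n$, including the empty word.
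Those of length $n$ are called \emph{leaves} and the others \emph{nodes}. Let
$\prec$ be the lexicographic order, in which a word precedes its extensions.
For a node $\nu$,
\begin{equation}\label{between}
\nu\prec\mu\prec\nu1\quad\Longleftrightarrow\quad\nu0\text{ is a prefix of }\mu .
\end{equation}

Label the first $2^{n+1}-1$ binary digits of $s\in[0,1)$ by the words, in
increasing order, and call them $\xi_\mu(s)$. Label the first $2^n-1$ binary
digits of $t\in[0,1)$ by the nodes $\nu$, in \emph{decreasing} order of the
words $\nu1$, and call them $\eta_\nu(t)$. For a leaf $v$ put
\[ \cA_v=\sigma\big(\xi_\mu:\mu\preceq v;\ \ \eta_\nu:v\prec\nu1\big). \]
This $\sigma$-algebra is generated by an initial segment of the digits of $s$
and an initial segment of the digits of $t$. Its atoms are therefore the dyadic
rectangles of one shape, and different leaves give different shapes. As $v$
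increases, digits of $s$ are added and digits of $t$ are dropped. Let
\[ \Lambda(v)=\{\nu:\nu0\text{ is a prefix of }v\},\qquad
G_v=\{(s,t):\eta_\nu(t)=1\text{ for all }\nu\in\Lambda(v)\}. \]
By \eqref{between}, $G_v\in\cA_v$. Let $\cR_v$ be the collection of atoms of
$\cA_v$ contained in $G_v$. Let $\sigma_v$ be the transformation of the square
that flips the digits $\xi_\nu$, $\nu\in\Lambda(v)$, and changes nothing else.
It is a measure preserving involution, and it permutes $\cR_v$. We define
\begin{equation}\label{taun}
\tau_n(R)=\sigma_v(R),\qquad R\in\cR_v .
\end{equation}
Thus $\tau_n$ is an involution of $\cR(n)=\bigcup_v\cR_v$. It preserves shapes
and fixes the second side of each rectangle.

The next lemma describes how the maps $\sigma_v$ act on an initial segment of
the digits.

\begin{lemma}\label{chain}
Fix a word $\mu$. Let $\nu_1,\dots,\nu_r$ be the nodes $\nu$ for which
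$\nu=\mu$ or $\nu0$ is a prefix of $\mu$, listed by increasing length. Then
$r\le n$, and for each leaf $v\succeq\mu$ there is $i=i(v)\in\{0,\dots,r\}$
such that
\[ \{\nu\in\Lambda(v):\nu\preceq\mu\}=\{\nu_1,\dots,\nu_i\}. \]
Moreover, $\cA_v$ measurable functions do not depend on $\eta_{\nu_l}$ for
$l>i$.
\end{lemma}

\begin{proof}
The $\nu_l$ have different lengths less than $n$, so $r\le n$. All of them
satisfy $\nu_l\preceq\mu$. If $\nu\in\Lambda(v)$ and $\nu\preceq\mu$, then
$\nu\preceq\mu\preceq v\prec\nu1$. By \eqref{between}, $\nu$ is one of the
$\nu_l$. If $\nu_i\in\Lambda(v)$ and $l<i$, then $\nu_l0$ is a prefix of
$\nu_i$, hence of $v$, so $\nu_l\in\Lambda(v)$. This proves the first
assertion. For $l>i$ we have $\nu_l\prec v$, and $\nu_l0$ is not a prefix of
$v$. By \eqref{between}, $v\succeq\nu_l1$. So $\eta_{\nu_l}$ is not among the
generators of $\cA_v$.
\end{proof}

\subsection{Semenov's condition.}
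By Lemma~\ref{chain}, the digits up to $\mu$ are moved in at most $n+1$
different ways. The $i$-th way is used only where $i$ prescribed digits of $t$
equal $1$. We show that this makes the different ways almost orthogonal.

\begin{lemma}\label{riesz}
Let $\nu_1,\dots,\nu_r$ be distinct nodes and
$U_i=\{\eta_{\nu_1}=\dots=\eta_{\nu_i}=1\}$, with $U_0$ the whole square.
Suppose that $b_i\in L^2$ vanishes off $U_i$ and does not depend on
$\eta_{\nu_l}$ for $l>i$. Then
\[ \frac16\sum_{i=0}^r\|b_i\|_2^2\le\Big\|\sum_{i=0}^rb_i\Big\|_2^2
\le6\sum_{i=0}^r\|b_i\|_2^2 . \]
\end{lemma}

\begin{proof}
For $i<l$ we have $\|b_i1_{U_l}\|_2=2^{-(l-i)/2}\|b_i\|_2$. Hence
$|\langle b_i,b_l\rangle|\le2^{-(l-i)/2}\|b_i\|_2\|b_l\|_2$. The upper bound
follows, because $\sum_{j\in\mathbb Z}2^{-|j|/2}=3+2\sqrt2<6$.

Put $b=\sum b_i$ and $c_i=(b_0+\dots+b_i)1_{U_i}$. We have $b=c_i$ on
$U_i\setminus U_{i+1}$ for $i<r$, and $b=c_r$ on $U_r$. Since $c_i$ does not
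depend on $\eta_{\nu_{i+1}}$, we have
$\|c_i1_{U_{i+1}}\|_2^2=\frac12\|c_i\|_2^2$. Thus
$\sum\|c_i\|_2^2\le2\|b\|_2^2$. Finally $b_0=c_0$ and
$b_i=c_i-c_{i-1}1_{U_i}$, so
\[ \Big(\sum\|b_i\|_2^2\Big)^{1/2}
\le(1+2^{-1/2})\Big(\sum\|c_i\|_2^2\Big)^{1/2}\le(1+\sqrt2)\|b\|_2 . \qedhere \]
\end{proof}

\begin{prop}\label{l2}
For each leaf $v$ let $a_v$ be an $\cA_v$ measurable function that vanishes off
$G_v$. Then
\[ \Big\|\sum_va_v\circ\sigma_v\Big\|_2\le6\,\Big\|\sum_va_v\Big\|_2 . \]
\end{prop}

\begin{proof}
Put $a=\sum a_v$ and $a'=\sum a_v\circ\sigma_v$. We expand both functions in
martingale differences with respect to $s$, keeping $t$ fixed. Let $d_\mu$ be
the difference operator that belongs to the digit $\xi_\mu$. Since
$\int a\,ds=\int a'\,ds$, it suffices to prove that
$\|d_\mu a'\|_2\le6\|d_\mu a\|_2$ for each word $\mu$.

Fix $\mu$ and use the notation of Lemma~\ref{chain}. If $v\prec\mu$, then
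$d_\mu a_v=0$. Put
\[ b_i=\sum_{v\succeq\mu,\ i(v)=i}d_\mu a_v , \]
and let $\rho_i$ flip the digits $\xi_{\nu_1},\dots,\xi_{\nu_i}$. Flipping
digits commutes with $d_\mu$, and $d_\mu a_v$ depends on $s$ only through the
digits up to $\mu$. Hence Lemma~\ref{chain} gives
\[ d_\mu a=\sum_ib_i,\qquad d_\mu a'=\sum_ib_i\circ\rho_i . \]
If $i(v)=i$, then $a_v$ vanishes off $U_i$ and does not depend on
$\eta_{\nu_l}$ for $l>i$. Both properties pass to $b_i$ and to
$b_i\circ\rho_i$, because $d_\mu$ and $\rho_i$ act on $s$ alone. Two
applications of Lemma~\ref{riesz} yield
\[ \|d_\mu a'\|_2^2\le6\sum_i\|b_i\|_2^2\le36\,\|d_\mu a\|_2^2 . \qedhere \]
\end{proof}

We pass from this $L^2$ estimate to unions of rectangles by a standard
covering argument.

\begin{prop}\label{cover}
For every $\cC\subseteq\cR(n)$ we have $|\tau_n(\cC)^*|\le576\,|\cC^*|$.
\end{prop}

\begin{proof}
Put $B_v=\tau_n(\cC\cap\cR_v)^*$ and $B=\bigcup B_v$. Choose pairwise disjoint
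sets $B'_v\subseteq B_v$ with union $B$, and let $a_v=\bE(1_{B'_v}|\cA_v)$.
Then $a_v$ vanishes off $B_v\subseteq G_v$. For $g\ge0$, \eqref{doob} gives
\[ \int g\sum_va_v=\sum_v\int_{B'_v}\bE(g|\cA_v)\le\int_BMg
\le4|B|^{1/2}\|g\|_2 . \]
Thus $\|\sum a_v\|_2\le4|B|^{1/2}$. The function $\sum a_v\circ\sigma_v$
vanishes off $\cC^*$ and has integral $|B|$. By Proposition~\ref{l2},
\[ |B|\le|\cC^*|^{1/2}\Big\|\sum_va_v\circ\sigma_v\Big\|_2
\le24\,|\cC^*|^{1/2}|B|^{1/2}. \qedhere \]
\end{proof}

\paragraph{Definition of $\tau$ and proof of Theorem~\ref{main}(a).}
Let $\phi_n(s,t)=(2^{-n}(1+s),t)$. The maps $\phi_n$, $n\ge1$, send the square
onto pairwise disjoint dyadic strips. Define
\[ \tau(\phi_n(R))=\phi_n(\tau_n(R)),\qquad R\in\cR(n),\ n\ge1, \]
and let $\tau$ fix all other rectangles. This is an involution of the required
form. Given $\cC$, put $\cC_n=\cC\cap\phi_n(\cR(n))$, and let $\cC_0$ be the
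rest of $\cC$. The sets $\cC_n^*$, $n\ge1$, are disjoint. By
Proposition~\ref{cover},
\[ |\tau(\cC)^*|\le|\cC_0^*|+576\sum_{n\ge1}|\cC_n^*|\le577\,|\cC^*| . \]

\section{Vector valued Extensions}\label{ext}
\subsection{Hardy spaces and mixed norm spaces.}
The following proposition is a two parameter counterpart of the extrapolation
theorem in \cite{gm}.

\begin{prop}\label{extra}
Let $\tau$ be an area preserving involution of $\cR$ that satisfies
\eqref{sem}, and let $F$ be a UMD space with property $(\alpha)$. Suppose that
$T\otimes\Id_F$ is bounded on $L^q_F$ for one $q\in(1,\infty)$. Then
\[ \|S(Tf)\|_p\le C_p\|Sf\|_p,\qquad 0<p<q, \]
and $T\otimes\Id_F$ is bounded on $L^p_F$ for all $p\in(1,\infty)$.
\end{prop}

\begin{proof}
Fix a finite sum $f=\sum x_Rh_R$ and $\lambda>0$. Put $\Omega=\{Sf>\lambda\}$.
Let $\cC$ consist of the rectangles with $|R\cap\Omega|>|R|/2$, and let
$f'=\sum_{R\notin\cC}x_Rh_R$.

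For $R\notin\cC$, the conditional expectation of $1_{R\setminus\Omega}$ onto
the rectangles of the shape of $R$ is $c_R1_R$ with $c_R\ge1/2$. The hypothesis,
\eqref{sq}, \eqref{stein} and the contraction principle give
\[ \|S(Tf')\|_q^q\le C\|Sf'\|_q^q\le C'\int_{\{Sf\le\lambda\}}(Sf)^q . \]
Next, $\cC^*\subseteq\{M1_\Omega>1/2\}$. So $|\tau(\cC)^*|\le64K|\Omega|$ by
\eqref{doob} and \eqref{sem}. Outside $\tau(\cC)^*$ we have $S(Tf)=S(Tf')$.
Therefore
\[ |\{S(Tf)>\lambda\}|\le64K\,|\{Sf>\lambda\}|
+C'\lambda^{-q}\int_{\{Sf\le\lambda\}}(Sf)^q . \]
Integration against $p\lambda^{p-1}d\lambda$ proves the first assertion. By
\eqref{sq} it gives boundedness on $L^p_F$ for $1<p<q$. Since $T$ is self
adjoint, the same argument applies to $F^*$ and the conjugate exponent of $q$.
Duality then covers $p>q$.
\end{proof}

\paragraph{Proof of Theorem~\ref{main}(b).}
As $T^2=\Id$, we need only prove boundedness. On $L^2$ the operator $T$ is
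unitary, so Proposition~\ref{extra} with scalar coefficients covers $L^p$ and
$H^p$. Boundedness on BMO is immediate from \eqref{sem}. If $T\otimes\Id_F$ is
bounded on $L^q_F$, then by Fubini's theorem it is bounded on $L^q$ with values
in $L^q(F)$. Proposition~\ref{extra} extends this to all outer exponents.
Induction on $k$ completes the proof.

\subsection{The lower estimate for rectangles.}
The unit vectors $e_\omega$ of $E_n$ are indexed by $\omega\in\{0,1\}^{2n}$.
The odd coordinates carry the exponent $p_n$ and the even coordinates the
exponent $2$. We use the following observation. Let $D\subseteq\{0,1\}^{2n}$,
and suppose that on $D$ the $j$-th coordinate is a function of the preceding
ones. In the formula for $\|1_D\|_{E_n}$, each sum over the $j$-th coordinate
then has at most one nonzero term, so its exponent is irrelevant. Writing $\#D$
for the cardinality of $D$, we obtain
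\begin{equation}\label{norms}
\|1_D\|_{E_n}=\begin{cases}
(\#D)^{1/2}&\text{if this holds for all odd }j,\\
(\#D)^{1/p_n}&\text{if this holds for all even }j.
\end{cases}
\end{equation}

\paragraph{The test function.}
For a leaf $v=v_1\cdots v_n$ let $v|j$ be its prefix of length $j$. The digits
$\xi_{v|j}$ are constant on each $R\in\cR_v$. Put
\begin{equation}\label{test}
\omega(R)=\big(\xi_{v|0}(R),v_1,\ \xi_{v|1}(R),v_2,\ \dots,\
\xi_{v|n-1}(R),v_n\big),
\end{equation}
and define
\[ f_n=\sum_{R\in\cR(n)}e_{\omega(R)}h_R,\qquad
f_n'=\sum_{R\in\cR(n)}e_{\omega(R)}h_{\tau_n(R)} . \]
Fix $(s,t)$, and let $Z_n(t)$ be the number of leaves $v$ with $(s,t)\in G_v$.
Each such leaf contributes one term to $f_n(s,t)$ and one term to $f_n'(s,t)$.
Different leaves contribute different unit vectors. Hence $|f_n(s,t)|=1_D$ and
$|f_n'(s,t)|=1_{D'}$, where $\#D=\#D'=Z_n(t)$.

In $D$, the element that belongs to $v$ has $\omega_{2j}=v_j$ and
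$\omega_{2j-1}=\xi_{v|j-1}(s)$. So each odd coordinate is determined by the
preceding coordinates.

For $f_n'$, the contributing rectangle $R\in\cR_v$ is the one that contains
$\sigma_v(s,t)$. The map $\sigma_v$ flips $\xi_{v|j-1}$ exactly when $v_j=0$.
In $D'$ we therefore have $\omega_{2j}=v_j$ and
\[ \omega_{2j-1}=\xi_{v|j-1}(s)+1+v_j\pmod 2 . \]
So each even coordinate is determined by the preceding coordinates. With
$\delta=1/(32\sqrt n)$, \eqref{norms} gives
\begin{equation}\label{exact}
\|f_n(s,t)\|_{E_n}=Z_n(t)^{1/2},\qquad
\|f_n'(s,t)\|_{E_n}=Z_n(t)^{1/2+\delta}.
\end{equation}

\paragraph{The number of contributing leaves.}
Put $Z_0=1$. Splitting the leaves by their first letter, we get
$Z_n=\eta Z'+Z''$. Here $\eta$ is the digit of the empty word, $Z'$ and $Z''$
have the distribution of $Z_{n-1}$, and the three variables are independent. In
particular $Z_n\ge1$. When $\eta=1$ we use $Z'+Z''\ge2\sqrt{Z'Z''}$. This gives
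$\bE\log Z_n\ge\bE\log Z_{n-1}+\frac12\log2$, and hence
\begin{equation}\label{log}
\bE\log Z_n\ge\frac n2\log2 .
\end{equation}

\paragraph{Proof of Theorem~\ref{main}(c).}
Two increasing functions of $Z_n$ have nonnegative covariance. By
\eqref{exact}, Jensen's inequality and \eqref{log},
\[ \|f_n'\|_{L^p_E}^p\ge\bE Z_n^{p/2}\cdot\bE Z_n^{p\delta}
\ge2^{p\delta n/2}\,\|f_n\|_{L^p_E}^p . \]
Extend $f_n\circ\phi_n^{-1}$ and $f_n'\circ\phi_n^{-1}$ by zero outside the
$n$-th strip. Then $T\otimes\Id_E$ maps the first function to the second. Its
norm on $L^p_E$ is therefore at least $2^{\sqrt n/64}$ for every $n$. This
completes the proof of Theorem~\ref{main}. \qed

\paragraph{Remark.}
The lattice $E$ is $2$-concave, so it has cotype $2$. Since $T$ is self
adjoint, it is also unbounded on $L^p_{E^*}$ for $1<p<\infty$, and $E^*$ is a
UMD lattice of type $2$.

\subsection{The lower estimate for intervals.}
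\begin{proof}[Proof of Theorem~\ref{one}]
Take $n=K-1$ and omit the variable $t$ from the construction. For a leaf $v$,
let $\cD(v)$ be the generation of dyadic intervals determined by the digits
$\xi_\mu$, $\mu\preceq v$. Put $\tau(I)=\sigma_v(I)$ for $I\in\cD(v)$, and let
$\tau$ fix all other intervals.

Let $I$ be determined by the digits up to a word $\mu$. By Lemma~\ref{chain},
$\tau$ maps each dyadic subinterval of $I$ into one of the intervals
$\rho_0(I),\dots,\rho_r(I)$. Here $\rho_i$ is as in the proof of
Proposition~\ref{l2}, and $r\le n$. If $I=[0,1)$, or if $I$ is shorter than all
these intervals, then its dyadic subintervals are mapped into $I$. Summing over
the maximal intervals of a collection gives \eqref{sem} with constant $n+1=K$.

Define $\omega(I)$ by \eqref{test}, and put
$g_n=\sum_v\sum_{I\in\cD(v)}e_{\omega(I)}h_I$. Now all $2^n$ leaves contribute
at every point. The proof of \eqref{exact} gives
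\[ \|g_n(s)\|_{E_n}=2^{n/2},\qquad
\|(T\otimes\Id_E)g_n(s)\|_{E_n}=2^{n/2+\sqrt n/32}. \qedhere \]
\end{proof}

\subsection{Supporting trees.}\label{trees}
Let $\cF$ be a family of intervals or of rectangles. Following \cite{km}, a
supporting tree for $\tau$ on $\cF$ is a family of measurable sets $A_R$,
$R\in\cF$, any two of which are nested or disjoint, such that for some
$c,\delta>0$,
\[ |A_R|\le c|R|,\qquad|R\cap A_R|\ge\delta|R|,\qquad
|\tau(R)\cap A_R|\ge\delta|R| . \]
We rule out a more general structure. Say that $\tau$ is \emph{dominated} on
$\cF$, with order $d$ and constant $C$, if for each finite subfamily there are
filtrations $\cG^1,\dots,\cG^d$ and indices $k_1(R),\dots,k_d(R)$ such that,
for each $R$ in the subfamily,
\begin{equation}\label{dom}
1_{\tau(R)}\le C\,\bE(\,\cdot\,|\cG^d_{k_d(R)})\cdots
\bE(\,\cdot\,|\cG^1_{k_1(R)})\,1_R .
\end{equation}

A supporting tree gives \eqref{dom} with $C=c\delta^{-2}$, and with $d=2$ for
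intervals and $d=3$ for rectangles. To see this, enumerate the finitely many
sets $A_R$ by decreasing measure and take the filtration they generate. Each
$A_R$ is an atom at the time it is added. The conditional expectation of $1_R$
at that time is at least $\delta/c$ on $A_R$. Its average over $\tau(R)$ is
therefore at least $\delta^2/c$. Domination is also preserved under
composition of rearrangements: the orders add and the constants multiply.

\begin{cor}
\begin{itemize}
\item[(a)] For the rearrangement of Theorem~\ref{main}, $\cR$ is not a finite
union of families on which $\tau$ is dominated. In particular, {\rm(B)} fails
for rectangles.
\item[(b)] Let $\tau$ be the rearrangement of Theorem~\ref{one}. If $\cD$ is
the union of $N$ families that have supporting trees with constants $c$ and
$\delta$, then
\[ Nc\,\delta^{-2}\ge c_0\,2^{\sqrt{K-1}/32}, \]
where $c_0>0$ is an absolute constant.
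\end{itemize}
\end{cor}

\begin{proof}
Suppose that $\tau$ is dominated on the families $\cF_1,\dots,\cF_N$, with
orders $d_i$ and constants $C_i$, and that these families cover the index set.
We may assume that they are disjoint. On each family apply the contraction
principle to \eqref{dom}, and then apply \eqref{stein} $d_i$ times. For
$E$ valued finite sums $f$ this gives
\[ \|S(Tf)\|_2\le\sum_{i=1}^NC_i\,C_{2,E}^{\,d_i/2}\,\|Sf\|_2 . \]
For the test functions used above and for their images, the nonzero terms at
each point are multiples of distinct unit vectors. So their square functions
coincide with their pointwise norms. The left hand side is thus at least
$2^{\sqrt n/64}\|Sf\|_2$ in case (a), for every $n$. In case (b) it equals
$2^{\sqrt{K-1}/32}\|Sf\|_2$. Both assertions follow.
\end{proof}

We end with the question whether Theorem~\ref{one} gives the true rate of
growth.

\begin{problem}
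Let $F$ be a UMD space and $1<p<\infty$. Suppose that $\tau:\cD\to\cD$ is a
length preserving bijection, and that $\tau$ and $\tau^{-1}$ satisfy
\eqref{sem}. Is the norm of $T\otimes\Id_F$ on $L^p_F$ at most
$\exp(C\sqrt K)$, with $C$ depending only on $p$ and $F$?
\end{problem}

\end{document}
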